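\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\prf}{\noindent{\bf Proof:\ }}
\newcommand{\myqed}{{\bf QED}\medskip}

\begin{document}
\title[Potentials with a prescribed eigenstate density]
{Infinitely many potentials with a prescribed eigenstate density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground state density of a system of electrons determines the external
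potential. In the density functional theory of excited states it is
expected, on the basis of formal arguments and model calculations, that a
given density belongs to eigenstates of infinitely many different
potentials. We prove this for $N\geq2$ fermions on a three-dimensional
torus, with or without Coulomb repulsion, and for every nonconstant positive
density in the Sobolev space $H^2$. The states are pure, the density is
reproduced exactly, and the potentials are square integrable. The states
come from a minimax argument for an even functional. Estimates for their
Morse indices show both that the potentials exist and that infinitely many
of them are distinct.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Hohenberg and Kohn \cite{HK} showed that the density of a ground state of
$N$ electrons determines the external potential up to a constant. Once
excited states are admitted, the picture changes. G\"orling \cite{Go}
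founded a density functional theory of all states on the observation that an
eigenstate with density $\rho$ is a stationary point of the internal energy
among wave functions with density $\rho$, the potential being the Lagrange
multiplier. His functionals carry a label which enumerates these stationary
points. Sahni and his collaborators \cite{SSP}\cite{LPLS} have argued, for
noninteracting particles, that there are infinitely many potentials which
reproduce a given density. Calculations in model systems do produce several
\cite{GB}\cite{LPLS}\cite{Ga}.

The expectation rests on the following reasoning. One may select an excited
configuration at will, and then adjust the potential until the density is
the desired one. There are infinitely many configurations, so there should
be infinitely many potentials. Three things are missing from this argument.
The first is a reason for the adjustment to succeed. Fixing the density
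imposes one constraint at each point of space, and it is not clear that the
constrained problem has any stationary points beyond the minimum, which
exists by the work of Lieb \cite{Li}. The second is a reason for the
Lagrange multiplier to be a function, or even to define a Hamiltonian. This
is a form of the $v$-representability problem. The third is a reason for
different stationary points to have different potentials. This can fail: if
a potential is independent of one coordinate, then Galilean boosts turn any
eigenstate into infinitely many others with the same density.

The rigorous results known to us concern the existence of a single potential
or of approximate ones. Representability by mixed ground states was proved on
lattices in \cite{CCR} and on a circle in \cite{SPRLG}; see \cite{BHFPL} for
a recent account. Wang, Liebert, Penz and Schilling \cite[Theorem 5.3]{WLPS}
obtain one pure eigenstate with a given density in a finite-dimensional
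setting. The closest result in the three-dimensional continuum is due to
Garrigue \cite{Ga}, who showed that a density can be approximated
arbitrarily well by the densities of mixed states at any chosen level of
excitation.

Here we supply all three missing steps for particles on a three-dimensional
torus. Our main result, Theorem \ref{main}, says that {\em every nonconstant
positive density in $H^2$ is exactly the density of a pure eigenstate for
infinitely many square integrable potentials, no two of which differ by a
constant}. The number of particles is any $N\geq2$, and the Coulomb
interaction is allowed. The regularity hypothesis cannot be weakened, since
every eigenstate of a square integrable potential has its density in $H^2$.

The plan of the proof is simple. The wave functions with density $\rho$
include the unit sphere of an infinite-dimensional linear space. After
identifying $\Psi$ with $-\Psi$, we obtain projective spaces of every
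dimension $k$, and the Borsuk-Ulam theorem prevents them from being pushed
down to low energy. Each should therefore hang on a critical point of index
at most $k$. To make this precise, we replace the constraint by the quadratic
penalty of Zhao, Morrison and Parr \cite{ZMP}. The real problem is then to
bound the potential as the penalty becomes infinite. We regard $\Psi$ as a
map from the position of one particle into a Hilbert space, so that it
resembles a harmonic map into a sphere. A Bochner formula then bounds the
potential in terms of its lowest one-particle eigenvalue. If that eigenvalue
is very negative, we can put one particle in the corresponding well and still
have a great deal of freedom with the others, which forces the index to be
large. Finally, a bounded sequence of potentials would make the indices grow
with the energy at the rate given by Weyl's law for free particles. When
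$\rho$ is not constant, the minimax values are too large for this.

Several of these devices are borrowed from other subjects. The combination of
a Bochner formula with a stability inequality was used for harmonic maps into
spheres by Schoen and Uhlenbeck \cite{SU}. Karpukhin and Stern \cite{KS}
obtained harmonic maps from a penalized minimax problem by exploiting an
index bound, and Vinokurov \cite{Vi} treated maps into the Hilbert sphere.
Index bounds for minimax critical points are classical \cite{LS}, and the
idea of comparing them with eigenvalue counts appears in Bahri-Lions
\cite{BL}. The features particular to our problem are that the target carries
an unbounded operator, namely the Hamiltonian of the other particles, and
that antisymmetry makes the linearized constraint nonlocal.

The paper has three further sections. The penalized problem and the Bochner
estimate occupy \S1. Lower bounds for the index are derived in \S2. In \S3 we
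construct the critical points, remove the penalty, and prove the theorem.

\section{Preliminaries}

Let $\T=\R^3/\ell{\mathbb Z}^3$. Fix the number $N\geq2$ of particles and the
number $q\geq1$ of spin states. Let $\HH$ be the space of $L^2$ functions
$\T^N\to(\C^q)^{\otimes N}$ which are antisymmetric under simultaneous
permutations of positions and spins, and let $X=\HH\cap H^1$. We write
$\la\,,\ra$ for the real part of a Hermitian product, and all dimensions and
multiplicities are counted over $\R$. An unadorned norm is an $L^2$ norm.

The interaction is a real even function $w\in L^2(\T)$ which is bounded
below. Examples are $w=0$ and the periodic Coulomb potential. Adding a
constant, we may assume that $w\geq0$. For real $v\in L^2(\T)$, set
\[
T=-\sum_i\Delta_i,\qquad
H_v=T+\sum_{i<j}w(x_i-x_j)+\sum_iv(x_i).
\]
The Sobolev inequalities
\begin{equation}\label{sob}
\|f\|_4\leq C\|f\|^{1/4}\|f\|_{H^1}^{3/4},\qquad
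\|f\|_\infty\leq C\|f\|^{1/4}\|f\|_{H^2}^{3/4}
\end{equation}
hold for functions on $\T$ with values in any Hilbert space. They imply that
$H_v$ is self-adjoint on $\HH\cap H^2$, with compact resolvent and form
domain $X$, and that
\begin{equation}\label{rel}
|\la\Phi,(H_v-T)\Phi\ra|\leq C(1+\|v\|)\|\Phi\|^{1/2}\|\Phi\|_{H^1}^{3/2}.
\end{equation}
The internal energy of $\Phi\in X$ is $\E(\Phi)=\la\Phi,H_0\Phi\ra$.

To $\Phi$ we associate the map
\[
\hat\Phi:\T\to L^2(\T^{N-1};(\C^q)^{\otimes N}),\qquad
\hat\Phi(x)=\sqrt N\,\Phi(x,\cdot\,).
\]
The density of $\Phi$ is $\rho_\Phi=|\hat\Phi|^2$. By (\ref{sob}) and
Rellich's lemma,
\begin{equation}\label{cpt}
\Phi_j\rightharpoonup\Phi\text{ in }X\quad\Longrightarrow\quad
\hat\Phi_j\to\hat\Phi\text{ in }L^4,\quad
\rho_{\Phi_j}\to\rho_\Phi\text{ in }L^2.
\end{equation}
If $\Phi\in H^2$, then $\hat\Phi$ is bounded and $\nabla\hat\Phi\in L^4$, so
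$\rho_\Phi\in H^2$. This applies to any eigenfunction of any $H_v$.

\begin{defn}
A density $\rho$ is admissible if $\rho\in H^2(\T)$, $\min\rho>0$ and
$\int\rho=N$.
\end{defn}

We fix an admissible $\rho$. From now on, $C$ and $c$ denote positive
constants which depend only on $\ell,N,q,w$ and $\rho$; any further
dependence is shown by a subscript. For $\epsilon>0$, define a smooth even
function on $X$ by
\[
J_\epsilon(\Psi)=\E(\Psi)+\frac1{2\epsilon}\|\rho_\Psi-\rho\|^2.
\]
We do not normalize $\Psi$. In the rest of this section and in the next,
$\Psi$ is a critical point of $J_\epsilon$, and we write
\[
u=\hat\Psi,\qquad n=|u|^2,\qquad v=\frac{n-\rho}{\epsilon},\qquad
e=|\nabla u|^2+|\nabla'u|^2,
\]
where $\nabla'$ is the gradient in $x_2,\ldots,x_N$. Thus $e$ is a function
on $\T$ with $\int e\leq N\E(\Psi)$. The Euler-Lagrange equation is
$H_v\Psi=0$. Since $v\in L^2$, it shows that $\Psi$, $n$ and $v$ are of class
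$H^2$. In terms of $u$, it reads
\begin{equation}\label{el}
-\Delta u+vu+H'u+w'u=0,
\end{equation}
where $H'$ is the Hamiltonian of the particles $2,\ldots,N$ in the potential
$v$, and $w'=\sum_{i\geq2}w(x-x_i)$.

\begin{lemma}\label{max}
We have $n\leq C$, $\epsilon|v|\leq C$ and $\int v\rho\leq0$.
\end{lemma}
\prf Let $m=\max\rho$. Since $v\geq-m/\epsilon$, we have
$H'\geq-(N-1)m/\epsilon$. Hence (\ref{el}) gives
\[
\tfrac12\Delta n=|\nabla u|^2+vn+\la u,(H'+w')u\ra
\geq\epsilon^{-1}(n-Nm)n.
\]
Multiplying by $(n-Nm)_+$ and integrating, we find that $n\leq Nm$. This
proves the first two assertions. For the third,
$\int v\rho=\int vn-\epsilon\int v^2=-\E(\Psi)-\epsilon\int v^2$. \myqed

Fix $\Lambda_0\geq1$ so large that balls of radius $2\Lambda_0^{-1/2}$ are
embedded in $\T$. We will estimate everything in terms of a number $\Lambda$
such that
\begin{equation}\label{stab}
\Lambda\geq\Lambda_0,\qquad
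\int|\nabla f|^2+v|f|^2\geq-\Lambda\int|f|^2\quad\text{for all }f\in H^1(\T).
\end{equation}
Put $r=\Lambda^{-1/2}$. Suppose that a function $p$ satisfies
$\int_Bp^2\leq C/r$ for every ball $B$ of radius $r$. Scaling the Sobolev
inequality on the unit ball gives
\[
\|f\|^2_{L^4(B)}\leq r^{1/2}\int_B\delta|\nabla f|^2+C_\delta r^{-2}|f|^2
\]
for every $\delta>0$. Summing over a covering of bounded multiplicity, we
obtain
\begin{equation}\label{form}
\|p\|\leq C\Lambda,\qquad
\int|p||f|^2\leq\delta\|\nabla f\|^2+C_\delta\Lambda\|f\|^2.
\end{equation}

\begin{prop}\label{boch}
If (\ref{stab}) holds, then (\ref{form}) holds for $p=v$ and for $p=e$, with
constants independent of $\epsilon$, $\Psi$ and $\Lambda$.
\end{prop}
\prf Let $B$ be a ball of radius $r$. Choose a smooth function
$0\leq\eta\leq1$ which equals $1$ on $B$, is supported in $2B$, and satisfies
$|\nabla\eta|^2\leq Cr^{-2}\eta$ and $|\nabla^2\eta|\leq Cr^{-2}$. We use
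Lemma \ref{max} and the fact that $\nabla\rho\in L^6$ without further
comment.

Pair (\ref{el}) with $\eta^2u$. Since $H'\geq-(N-1)\Lambda$ and
$vn\geq v\rho$, we get
\[
\int|\nabla(\eta u)|^2\leq Cr-\int\eta^2v\rho\leq Cr,
\]
the last step being (\ref{stab}) with $f=\eta\sqrt\rho$. As $B$ is arbitrary,
it follows that
\begin{equation}\label{first}
\int_{2B}|\nabla u|^2\leq Cr.
\end{equation}

Now set $z=-\Delta u+vu$, and consider the finite quantities
\[
Y=\int\eta^2(|\nabla^2u|^2+|\nabla u|^4+v^2),\qquad Z=r^{-1}+\|\eta z\|^2.
\]
Our first goal is to show that $Y\leq CZ$. Call a quantity {\em negligible}
if it is at most $\delta Y+C_\delta Z$ for every $\delta>0$. If $A\geq0$ is
negligible, then so is $(AY)^{1/2}$.

Pair the equation $\Delta u=vu-z$ with $\dv(\eta^2\nabla u)$ and integrate by
parts, using $\nabla n=\nabla\rho+\epsilon\nabla v$. The result is
\begin{multline}\label{bochner}
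\int\eta^2\Bigl(|\nabla^2u|^2+v|\nabla u|^2+\frac\epsilon2|\nabla v|^2\Bigr)\\
=\frac12\int v\dv(\eta^2\nabla\rho)-\int\la z,\dv(\eta^2\nabla u)\ra
-\int\eta\nabla\eta\cdot\nabla|\nabla u|^2.
\end{multline}
By (\ref{first}), the right side is at most $C(YZ)^{1/2}+CZ$, so it is
negligible. In the same way, (\ref{stab}) with $f=\eta|\nabla u|$ shows that
\[
-\int\eta^2\bigl(\bigl|\nabla|\nabla u|\bigr|^2+v|\nabla u|^2\bigr)
\]
is negligible. Let $a=\nabla|\nabla u|/|\nabla u|$, with $a=0$ where
$\nabla u=0$, and define
\[
\xi_{ij}=\partial_i\partial_ju-a_i\partial_ju.
\]
Then $|\xi|^2=|\nabla^2u|^2-|\nabla|\nabla u||^2$ and
$|a||\nabla u|\leq|\nabla^2u|$ almost everywhere. Adding our two negligible
quantities, we see that
\begin{equation}\label{neg1}
\int\eta^2(|\xi|^2+\epsilon|\nabla v|^2)\quad\text{is negligible.}
\end{equation}
Next take $f=\sqrt\epsilon\,\eta v_-$ in (\ref{stab}), where
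$v_-=\max(-v,0)$. This gives
\[
\epsilon\int\eta^2v_-^3\leq2\epsilon\int\eta^2|\nabla v|^2+Cr^{-2}\int\eta|v|.
\]
The last term is at most $C(Y/r)^{1/2}$, so
\begin{equation}\label{neg2}
\epsilon\int\eta^2v_-^3\quad\text{is negligible.}
\end{equation}

We claim that $\int\eta^2v_-|\nabla u|^2$ is negligible. Pairing the identity
$vu-z=a\cdot\nabla u+\sum_i\xi_{ii}$ with $u$, and multiplying by
$|\nabla u|^2$, we find that
\[
n|v||\nabla u|^2\leq|\nabla^2u||\nabla u|(|\nabla\rho|+\epsilon|\nabla v|)
+C(|z|+|\xi|)|\nabla u|^2.
\]
Moreover $\rho v_-=nv_-+\epsilon v_-^2\leq n|v|+C(\epsilon v_-^3)^{1/2}$. Fix
$R>0$. On the set where $\epsilon|\nabla u|^2\leq R$, we therefore have
\begin{multline*}
\rho v_-|\nabla u|^2\leq|\nabla^2u||\nabla u||\nabla\rho|
+\sqrt{R\epsilon}\,|\nabla^2u||\nabla v|\\
+C\bigl(|z|+|\xi|+(\epsilon v_-^3)^{1/2}\bigr)|\nabla u|^2.
\end{multline*}
When this is integrated against $\eta^2$, the first term contributes at most
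$CY^{3/4}$, which is negligible because $Z\geq1$. The others are negligible
for fixed $R$, by (\ref{neg1}) and (\ref{neg2}). On the complementary set,
$|v|\leq C|\nabla u|^2/R$, so the contribution is at most $CY/R$. Since $R$
is arbitrary, the claim follows.

Returning to (\ref{bochner}), we conclude that $\int\eta^2|\nabla^2u|^2$ is
negligible. The identity
\[
\int\eta^2|\nabla u|^4=-\int\la u,\dv(\eta^2|\nabla u|^2\nabla u)\ra
\]
and the Cauchy-Schwarz inequality give
$\int\eta^2|\nabla u|^4\leq C\int\eta^2|\nabla^2u|^2+C/r$. Finally,
\[
\rho v^2=nv^2-\epsilon v^3\leq|\Delta u+z|^2+\epsilon v_-^3.
\]
Thus $Y$ itself is negligible, and hence $Y\leq CZ$.

It remains to estimate $z$. The operators $P=-\Delta+v+\Lambda$ and
$P'=H'+(N-1)\Lambda$ are nonnegative and act on different variables. With
$U=\eta u$, it follows that $\la PU,P'U\ra\geq0$. By (\ref{el}),
\[
(P+P')U=N\Lambda\eta u-2\nabla\eta\cdot\nabla u-(\Delta\eta)u-w'U.
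\]
Each of the first three terms has squared norm at most $C/r$. The second
inequality in (\ref{sob}), applied in $x$ with the other variables fixed,
gives $\|w'U\|^2\leq C(Y+r^{-1})^{3/4}$. Since
$\|PU-\eta z\|^2\leq C/r$, we obtain
\[
Z+\|\eta P'u\|^2\leq Cr^{-1}+C(Y+r^{-1})^{3/4}.
\]
Together with $Y\leq CZ$, this yields $Y+\|\eta P'u\|^2\leq C/r$.

In particular $\int_Bv^2\leq C/r$, so (\ref{form}) holds for $p=v$. Using it
in each of the variables $x_2,\ldots,x_N$, we find that
\[
|\nabla'u|^2\leq2\la u,H'u\ra+C\Lambda n\leq C|P'u|+C\Lambda.
\]
Hence $\int_Be^2\leq C/r$, and (\ref{form}) holds for $p=e$ as well. \myqed

\section{The index of a critical point}

For $\Phi\in X$, put $\sigma_\Phi=\la u,\hat\Phi\ra$, a real function on
$\T$. One half of the second variation of $J_\epsilon$ at $\Psi$ is
\[
Q(\Phi)=\la\Phi,H_v\Phi\ra+\frac2\epsilon\|\sigma_\Phi\|^2.
\]
We write $\ind\Psi$ for the largest dimension of a subspace on which $Q$ is
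negative definite. A negative direction for $H_v$ is useful only if it can be
corrected so that $\sigma_\Phi$ nearly vanishes. To measure the cost of the
correction, define
\[
\beta_x(\Phi)=|\la u,\nabla\hat\Phi\ra|^2+|\la\nabla u,\hat\Phi\ra|^2
+\Lambda\la u,\hat\Phi\ra^2,
\]
where the right side is evaluated at $x\in\T$. For a finite-dimensional
subspace $F\subset X$, set
\[
\beta(F)=\int_\T\max\{\beta_x(\Phi):\Phi\in F,\ \|\Phi\|=1\}\,dx.
\]

\begin{lemma}\label{index}
Assume (\ref{stab}). If $\kappa>0$ and
$\la\Phi,H_v\Phi\ra\leq-\kappa\|\Phi\|^2$ for all $\Phi\in F$, then
\[
\ind\Psi\geq\dim F-C\int(1+e^{3/2})-C\kappa^{-1}\beta(F).
\]
\end{lemma}
\prf For real $g\in H^1(\T)$, write $G=\sum_ig(x_i)$. By Lemma \ref{max} and
Proposition \ref{boch}, the map $g\mapsto G\Psi$ is continuous from $H^1$ to
$X$. The equation $H_v\Psi=0$ implies that
\begin{equation}\label{gs}
\begin{split}
\la G\Psi,H_v\Phi\ra&=\int\nabla g\cdot
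\bigl(\la u,\nabla\hat\Phi\ra-\la\nabla u,\hat\Phi\ra\bigr),\\
\la G\Psi,H_vG\Psi\ra&=\int n|\nabla g|^2,
\end{split}
\end{equation}
first for smooth $g$ and then by continuity. Furthermore
$\sigma_{G\Psi}=ng+Kg$, where
\[
Kg(x)=(N-1)\la u(x),g(x_2)u(x)\ra=\int n_2(x,y)g(y)\,dy
\]
and $n_2=N(N-1)\int|\Psi|^2\,dx_3\cdots dx_N$ is the pair density.

For fixed $x$, the function $n_2(x,\cdot\,)^{1/2}$ has squared norm at most
$C$, and its gradient has squared norm at most $e(x)$. By (\ref{sob}),
\[
\iint n_2^2\leq C\int(1+e^{3/2}).
\]
Thus the self-adjoint Hilbert-Schmidt operator $K$ can be split as $K_0+K_1$,
where $K_1$ has operator norm at most $\frac12\min\rho$ on $L^2$, and $K_0$
has rank at most $C\int(1+e^{3/2})$. Given $\Phi\in F$, let
\[
g=(\rho+K_1)^{-1}\sigma_\Phi.
\]
This depends linearly on $\Phi$, and $\|g\|\leq C\|\sigma_\Phi\|$. Let $F_0$
be the subspace of $F$ on which $K_0g=0$. Its codimension is at most the rank
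of $K_0$, and for $\Phi\in F_0$ we have
\begin{equation}\label{geq}
\rho g+Kg=\sigma_\Phi.
\end{equation}

We need to estimate $\nabla g$. Kato's inequality gives
$\Delta|\Psi|\geq-N\|v\|_\infty|\Psi|$, so $\Psi$ is bounded, though we claim
no uniform bound. Hence $K$ maps $L^2$ into $H^1$, with
$\nabla Kg=2(N-1)\la\nabla u,g(x_2)u\ra$. Since $\sigma_\Phi\in H^1$, it
follows from (\ref{geq}) that $g\in H^1$. Now apply (\ref{form}) with $p=e$
twice, first in the variable $x_1$ and then in $x_2$:
\begin{align*}
\|\nabla Kg\|^2&\leq C\int_{\T^N}e(x_1)g(x_2)^2|\Psi|^2
\leq C\int_{\T^N}g(x_2)^2(|\nabla_1\Psi|^2+\Lambda|\Psi|^2)\\
&\leq C\int_\T g^2(e+\Lambda)\leq\delta\|\nabla g\|^2+C_\delta\Lambda\|g\|^2.
\end{align*}
The same final bound holds for $\|g\nabla\rho\|^2$, by (\ref{sob}).
Differentiating (\ref{geq}) and taking $\delta$ small, we conclude that
\[
\|\nabla g\|^2+\Lambda\|g\|^2
\leq C(\|\nabla\sigma_\Phi\|^2+\Lambda\|\sigma_\Phi\|^2)
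\leq C\int\beta_x(\Phi)\,dx.
\]

By (\ref{geq}), $\sigma_{\Phi-G\Psi}=(\rho-n)g=-\epsilon vg$. The second term
of $Q(\Phi-G\Psi)$ is therefore
\[
2\epsilon\int v^2g^2\leq C\int|v|g^2\leq C(\|\nabla g\|^2+\Lambda\|g\|^2).
\]
Combining this with (\ref{gs}), we get
\[
Q(\Phi-G\Psi)\leq-\kappa\|\Phi\|^2+C_1\int\beta_x(\Phi)\,dx
\qquad(\Phi\in F_0).
\]
Each $\beta_x$ is a sum of seven squares of linear functionals, so the trace
of the quadratic form $\int\beta_x\,dx$ on $F_0$ is at most $7\beta(F)$. It
therefore has at most $14C_1\beta(F)/\kappa$ eigenvalues exceeding
$\kappa/(2C_1)$. On the span of the remaining eigenvectors,
$Q(\Phi-G\Psi)\leq-\frac\kappa2\|\Phi\|^2$. In particular, the linear map
$\Phi\mapsto\Phi-G\Psi$ is injective there, and $Q$ is negative definite on
the image. \myqed

We apply this lemma twice. The first application shows that a deep well
produces a large index.

\begin{prop}\label{well}
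There is a constant $\Lambda_1\geq\Lambda_0$, independent of $\epsilon$ and
$\Psi$, with the following property. Suppose that the lowest eigenvalue of
$-\Delta+v$ is $-\Lambda\leq-\Lambda_1$, and that $\E(\Psi)\leq b$ with
$b\geq1$. Then
\[
\ind\Psi\geq c\Lambda^{3/2}-Cb\Lambda.
\]
\end{prop}
\prf Write $h[f]=\int|\nabla f|^2+v|f|^2$. Choose smooth functions $\chi_i$,
supported in balls of radius $C\Lambda^{-1/2}$, with $\sum\chi_i^2=1$ and
$\sum|\nabla\chi_i|^2\leq\Lambda/4$. If $f_0$ is a normalized lowest
eigenfunction, then
\[
\sum_ih[\chi_if_0]=-\Lambda+\sum_i\int|\nabla\chi_i|^2|f_0|^2
\leq-\tfrac34\Lambda.
\]
Normalizing a suitable $\chi_if_0$, we obtain a function $f_1$ with
\[
\|f_1\|=1,\qquad h[f_1]\leq-\tfrac34\Lambda,\qquad
\|f_1\|_{L^1}^2\leq C\Lambda^{-3/2}.
\]

Next we find many orbitals of moderate energy. Let $\gamma=\min\rho/(8N)$.
Consider the form $\phi\mapsto h[\sqrt\rho\,\phi]$ on the complex span of the
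characters of $\T$ with squared frequency at most $\gamma_1\Lambda$. Since
$\int v\rho\leq0$, its value on each normalized character is at most
$C(1+\gamma_1\Lambda)$. If we fix $\gamma_1$ small and take $\Lambda_1$
large, the average of its eigenvalues is at most $\gamma\Lambda/2$. All the
eigenvalues are at least $-\Lambda\max\rho$, so a fixed positive fraction of
them are at most $\gamma\Lambda$. Multiplying the span of the corresponding
eigenvectors by $\sqrt\rho$, we obtain a complex space $\Theta$ with
$\dim\Theta\geq c\Lambda^{3/2}$. Its unit vectors satisfy
$h[\theta]\leq\Lambda/(8N)$ and
\begin{equation}\label{point}
|\theta(x)|^2\leq C\Lambda^{3/2},\qquad
|\nabla\theta(x)|^2\leq C\Lambda^{3/2}(\Lambda+|\nabla\rho(x)|^2).
\end{equation}

Fix $f_2,\ldots,f_{N-1}\in\Theta$ so that $f_1,\ldots,f_{N-1}$ are
orthonormal for the Hermitian product. Let $F$ consist of the Slater
determinants $f_1\wedge\cdots\wedge f_N$, where $f_N$ ranges over the vectors
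in $\Theta$ which are Hermitian orthogonal to $f_1,\ldots,f_{N-1}$, and all
orbitals are given the same fixed spin. Then $\dim F\geq c\Lambda^{3/2}$. Let
$\Phi\in F$ be a unit vector. By (\ref{form}), each of its orbitals satisfies
$\|\nabla f_i\|^2\leq C\Lambda$. By (\ref{rel}), its interaction energy is at
most $C\Lambda^{3/4}$. Hence, for $\Lambda_1$ large,
\[
\la\Phi,H_v\Phi\ra\leq-\tfrac34\Lambda+\tfrac18\Lambda+C\Lambda^{3/4}
\leq-\tfrac12\Lambda.
\]

To estimate $\beta(F)$, expand the determinant as
$\hat\Phi(x)=\sum_i\pm f_i(x)D_i$. Here $D_i$ is the unit vector formed from
the orbitals other than $f_i$. The vector $D_N$ does not depend on $\Phi$.
Let $y(x)$ be its Hermitian product with $u(x)$, so that $|y|\leq C$ and
$|\nabla y|^2\leq e$. Using (\ref{point}) for the term $i=N$, we get
\[
\beta_x(\Phi)\leq C\sum_{i<N}\bigl(|\nabla f_i|^2+(e+\Lambda)|f_i|^2\bigr)
+C\Lambda^{3/2}\bigl(\Lambda|y|^2+|\nabla\rho|^2+e\bigr).
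\]
The right side is independent of $\Phi$, and the integral of its first term
is at most $C\Lambda$. Since $D_N$ contains $f_1$, antisymmetry gives
\[
|y(x)|\leq C\int|f_1(x')|\,n_2(x,x')^{1/2}\,dx'.
\]
By Minkowski's inequality, $\|y\|^2\leq C\|f_1\|_{L^1}^2\leq C\Lambda^{-3/2}$.
It follows that $\beta(F)\leq Cb\Lambda^{3/2}$. Finally,
$\int e^{3/2}\leq(\int e)^{1/2}\|e\|\leq Cb\Lambda$, and Lemma \ref{index}
applies with $\kappa=\Lambda/2$. \myqed

\begin{cor}\label{bound}
If $\E(\Psi)\leq b$ and $\ind\Psi\leq k$, then $\|v\|\leq C_{b,k}$,
independently of $\epsilon$.
\end{cor}
\prf By Proposition \ref{well}, (\ref{stab}) holds with $\Lambda$ depending
only on $b$ and $k$. Now use Proposition \ref{boch}. \myqed

The second application compares the index with the spectrum of free
particles. Let $F_t\subset X$ be the span of the eigenvectors of $T$ with
eigenvalue at most $t$.

\begin{prop}\label{free}
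Assume (\ref{stab}), and let $t\leq\Lambda$ and $0<\delta<1$. If
$\la\Phi,H_v\Phi\ra\leq-\delta\Lambda\|\Phi\|^2$ on $F_t$, then
\[
\ind\Psi\geq\dim F_t-C\delta^{-1}\Lambda^{3/2}.
\]
\end{prop}
\prf For a unit vector $\Phi\in F_t$, the map $\hat\Phi$ is a trigonometric
polynomial with squared frequencies at most $\Lambda$. Hence
$|\hat\Phi|^2\leq C\Lambda^{3/2}$ and $|\nabla\hat\Phi|^2\leq C\Lambda^{5/2}$
everywhere. Since $\|e\|\leq C\Lambda$, we have
$\beta(F_t)\leq C\Lambda^{5/2}$ and $\int e^{3/2}\leq C\Lambda^{3/2}$. Take
$\kappa=\delta\Lambda$ in Lemma \ref{index}. \myqed

\section{The minimax construction}

We begin with a supply of wave functions having the right density. It is
built from the orbitals of Harriman \cite{Ha}.

\begin{lemma}\label{harr}
There is an infinite-dimensional subspace of $X$ in which every unit vector
has density $\rho$.
\end{lemma}
\prf For $x\in[0,\ell]^3$ with first coordinate $x^1$, let $\tau(x)$ be the
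integral of $\rho/N$ over $[0,x^1]\times[0,\ell]^2$. The functions
$(\rho/N)^{1/2}\exp(2\pi im\tau)$, $m\in{\mathbb Z}$, lie in $H^1(\T)$ and
are orthonormal. Give them a common spin, divide them into disjoint blocks of
$N$, and let $\Phi_1,\Phi_2,\ldots$ be the corresponding Slater determinants.
Each has density $\rho$. Since $N\geq2$ and the blocks are disjoint, the
vectors $\hat\Phi_j(x)$ are mutually Hermitian orthogonal for every $x$. Thus
$\sum a_j\Phi_j$ has density $\sum|a_j|^2\rho$. \myqed

For each $k\geq0$, let $S^k$ be the unit sphere in a $(k+1)$-dimensional
subspace of this space, and let $b_k$ be the maximum of $\E$ on $S^k$. For
real $V\in L^2(\T)$, let $\lambda_0(V)\leq\lambda_1(V)\leq\cdots$ be the
eigenvalues of $H_V$, repeated according to real multiplicity. Put
\[
a_{k,\epsilon}=\sup_V\Bigl(\lambda_k(V)-\int V\rho
-\frac\epsilon2\|V-\lambda_k(V)/N\|^2\Bigr).
\]

\begin{prop}\label{minimax}
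If $\epsilon$ is so small that $J_\epsilon(0)>b_k+1$, then $J_\epsilon$ has a
critical point $\Psi$ with
\[
a_{k,\epsilon}\leq J_\epsilon(\Psi)\leq b_k,\qquad\ind\Psi\leq k.
\]
\end{prop}
\prf We abbreviate $J_\epsilon$, $a_{k,\epsilon}$ and $b_k$ to $J$, $a$ and
$b$. First we show that $\max J\geq a$ on the image of any continuous odd map
$S^k\to X$. Given $V$, the Borsuk-Ulam theorem provides a point $\Phi$ of the
image which is orthogonal to the first $k$ eigenvectors of $H_V$. With
$U=\lambda_k(V)/N-V$, we then have $\E(\Phi)\geq\int U\rho_\Phi$, so
\[
J(\Phi)\geq\int U\rho+\int U(\rho_\Phi-\rho)
+\frac1{2\epsilon}\|\rho_\Phi-\rho\|^2
\geq\int U\rho-\frac\epsilon2\|U\|^2.
\]
This proves the assertion. In particular, $a\leq b$.

Choose finite-dimensional subspaces $X_1\subset X_2\subset\cdots$ which
contain $S^k$ and have dense union in $X$. The set $\{J\leq b+1\}$ is bounded
in $X$ and does not contain $0$. It therefore determines a compact subset of
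the manifold $M_j=(X_j-\{0\})/\pm1$. Given $0<\eta<\frac14$, let $\tilde J$
be a Morse function on $M_j$ which is within $\eta$ of $J$ in $C^2$. Choose
regular values $a'\in(a-2\eta,a-\eta)$ and $b'\in(b+\eta,b+2\eta)$.

Suppose that every critical point of $\tilde J$ with value in $[a',b']$ had
index greater than $k$. Up to homotopy, $\{\tilde J\leq b'\}$ would then be
obtained from $\{\tilde J\leq a'\}$ by attaching cells of dimension greater
than $k$. The $k$-dimensional complex $S^k/\pm1$ could thus be deformed into
$\{\tilde J\leq a'\}$. Lifting the deformation to the double cover, we would
get an odd map on whose image $J<a$, which is impossible. So there is a
critical point of index at most $k$ with value in $[a',b']$. Letting
$\eta\to0$, we obtain a critical point $\Phi_j$ of $J|_{X_j}$ of index at
most $k$, with $a\leq J(\Phi_j)\leq b$.

A subsequence of the $\Phi_j$ converges weakly in $X$ to some $\Psi$. By
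(\ref{cpt}), the potentials $V_j=(\rho_{\Phi_j}-\rho)/\epsilon$ converge in
$L^2$ to $v=(\rho_\Psi-\rho)/\epsilon$. We can pass to the limit in the
equation, tested against any element of $\bigcup X_j$, so $\Psi$ is a
critical point of $J$. Also
\[
\E(\Phi_j)=-\int V_j\rho_{\Phi_j}\longrightarrow-\int v\rho_\Psi=\E(\Psi),
\]
so $a\leq J(\Psi)\leq b$. If the second variation at $\Psi$ were negative
definite on a $(k+1)$-dimensional space, we could take that space inside one
of the $X_j$. By (\ref{cpt}), the second variation at $\Phi_j$ would be
negative definite there for large $j$, a contradiction. \myqed

We also need Weyl's law in the following form. If $U$ is a continuous real
function on $\T$, then as $t\to\infty$ the number of eigenvalues of
$T+t\sum_iU(x_i)$ on $\HH$ which do not exceed $t$ is
\begin{equation}\label{weyl}
(\alpha\,\vartheta(U)+o(1))\,t^{3N/2},\qquad
\vartheta(U)=\ell^{-3N}\int_{\T^N}\Bigl(1-\sum_iU(x_i)\Bigr)_+^{3N/2},
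\end{equation}
where $\alpha>0$ is independent of $U$. Indeed, Dirichlet-Neumann bracketing
\cite[\S XIII.15]{RS} shows that the eigenvalue counting measure of
$-t^{-1}\Delta+U$, divided by $t^{3/2}$, converges to a fixed multiple of the
distribution of $|p|^2+U(x)$ on $\T\times\R^3$. The $N$-particle eigenvalues
are sums over $N$-element sets of one-particle states, and the $N$-tuples
with a repeated state contribute only $O(t^{3(N-1)/2})$. Taking the $N$-fold
convolution and integrating over the momenta gives (\ref{weyl}). In
particular, $\dim F_t\sim\alpha t^{3N/2}$.

\begin{thm}\label{main}
Let $N\geq2$, let $w\in L^2(\T)$ be even and bounded below, and let $\rho$ be
an admissible density. There are real potentials $v_k\in L^2(\T)$ of mean
zero, and normalized eigenfunctions $\Psi_k$ of $H_{v_k}$, such that
\begin{enumerate}
\item the density of $\Psi_k$ is $\rho$ for every $k\geq0$;
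\item $\E(\Psi_k)\geq ck^{2/(3N)}$ for all large $k$; and
\item if $\rho$ is not constant, then $\|v_k\|\to\infty$.
\end{enumerate}
In particular, if $\rho$ is not constant, then infinitely many of the $v_k$
are distinct modulo constants.
\end{thm}
\prf Fix $k$. For small $\epsilon$, let $\Psi_{k,\epsilon}$ be the critical
point given by Proposition \ref{minimax}, and let $v_{k,\epsilon}$ be its
potential. By Corollary \ref{bound}, the $v_{k,\epsilon}$ are bounded in
$L^2$. Along a sequence $\epsilon\to0$, we may therefore assume that
$v_{k,\epsilon}\rightharpoonup\tilde v_k$ in $L^2$ and
$\Psi_{k,\epsilon}\rightharpoonup\Psi_k$ in $X$. The density of
$\Psi_{k,\epsilon}$ is $\rho+\epsilon v_{k,\epsilon}$, so (\ref{cpt}) shows
that $\Psi_k$ has density $\rho$, and hence norm $1$. It also allows us to
pass to the limit in the equation, giving $H_{\tilde v_k}\Psi_k=0$. Write
$\tilde v_k=v_k-\mu_k/N$, where $v_k$ has mean zero. Then
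$H_{v_k}\Psi_k=\mu_k\Psi_k$, and (1) is proved.

Put $t_k=\E(\Psi_k)$. We have
\[
J_\epsilon(\Psi_{k,\epsilon})
=-\int v_{k,\epsilon}\rho-\frac\epsilon2\|v_{k,\epsilon}\|^2
\longrightarrow-\int\tilde v_k\rho=t_k,
\]
so the lower bound in Proposition \ref{minimax} becomes
\begin{equation}\label{dual}
t_k\geq\lambda_k(V)-\int V\rho\qquad\text{for every }V\in L^2(\T).
\end{equation}
Taking $V=0$ and using (\ref{weyl}), we obtain (2).

Now suppose that $\rho$ is not constant. For $s>0$, the continuous function
\[
U=s\Bigl(\frac1N\int\rho^2-\rho\Bigr)
\]
satisfies $\int U\rho=0$, while $\int U>0$ by the Cauchy-Schwarz inequality.
The derivative of $\vartheta(U)$ at $s=0$ is therefore negative, and we fix
$s$ so that $\vartheta(U)<1$. With $V=t_kU$, (\ref{dual}) says that
$\lambda_k(t_kU)\leq t_k$. Since $w\geq0$, the operator $T+t_k\sum_iU(x_i)$
has at least $k+1$ eigenvalues not exceeding $t_k$. By (\ref{weyl}),
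\begin{equation}\label{upper}
\limsup_{k\to\infty}\,k\,t_k^{-3N/2}\leq\alpha\,\vartheta(U)<\alpha.
\end{equation}

If (3) fails, then $\|v_k\|\leq R$ for some $R$ and infinitely many $k$. We
consider only these $k$. Then $\mu_k=t_k+\int v_k\rho=t_k+O(1)$. Fix
$0<\delta<\frac12$. For large $k$, (\ref{sob}) and the hypothesis $N\geq2$
give
\[
-\Delta+\tilde v_k\geq-\mu_k/N-C_R>-\mu_k,
\]
and (\ref{rel}) gives, for unit vectors $\Phi\in F_{(1-2\delta)\mu_k}$,
\[
\la\Phi,H_{\tilde v_k}\Phi\ra\leq-2\delta\mu_k+C_R\mu_k^{3/4}<-\delta\mu_k.
\]
For fixed $k$, the final bounds $-\mu_k$ and $-\delta\mu_k$ remain valid with
$v_{k,\epsilon}$ in place of $\tilde v_k$, once $\epsilon$ is far enough
along our sequence. For the second, this follows from weak convergence,
because the space is finite-dimensional. If the first failed for a
subsequence, the normalized lowest eigenfunctions of $-\Delta+v_{k,\epsilon}$
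would be bounded in $H^1$. A further subsequence would converge in $L^4$ to a
unit vector on which the form of $-\Delta+\tilde v_k$ is at most $-\mu_k$,
which is impossible.

We may thus apply Proposition \ref{free} to $\Psi_{k,\epsilon}$ with
$\Lambda=\mu_k$. It yields
\[
k\geq\dim F_{(1-2\delta)\mu_k}-C\delta^{-1}\mu_k^{3/2}.
\]
As $N\geq2$, the last term is $o(\mu_k^{3N/2})$. Hence
\[
\limsup_{k\to\infty}\,k\,t_k^{-3N/2}\geq\alpha(1-2\delta)^{3N/2}.
\]
For small $\delta$, this contradicts (\ref{upper}). \myqed

Each $\Psi_k$ is a stationary point of $\E$ among wave functions with density
$\rho$, since $\E$ differs from the form of $H_{v_k}$ by a constant on that
set. By (2), the constrained problem of \cite{Go} has infinitely many
stationary values at every admissible density. Since the density of an
eigenstate is automatically of class $H^2$, we also have the following.

\begin{cor}
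Let $v\in L^2(\T)$, and let $\Psi$ be any normalized eigenstate of $H_v$
whose density is positive and nonconstant. Then infinitely many potentials in
$L^2(\T)$, distinct modulo constants, have an eigenstate with the same
density and the same interaction. Infinitely many also have an eigenstate
with the same density and no interaction.
\end{cor}

The periodic potential of finitely many point nuclei is square integrable, so
it is allowed here.

We close by marking the limits of the result.
\begin{enumerate}
\item For constant $\rho$, the theorem does not say that the $v_k$ are
distinct. Every momentum eigenstate of $H_0$ has constant density, and the
strict inequality in (\ref{upper}) is lost.
\item The level of excitation of $\Psi_k$ is not prescribed. Nonuniqueness at
one fixed level, studied in \cite{GB}, is a separate question.
\item When $w=0$, the state $\Psi_k$ may be a combination of several Slater
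determinants of equal energy.
\item The positive lower bound for $\rho$ is used throughout, so the argument
does not apply as it stands on $\R^3$.
\end{enumerate}

\end{document}
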